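\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\Pn{\mathbf P_\nu}
\newcommand\OO{\mathcal O}
\newcommand\eps{\varepsilon}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fc{\mathfrak c}
\newcommand\fd{\mathfrak d}
\newcommand\fe{\mathfrak e}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}

\begin{document}

\title{On the Ovals of Hilbert Hecke Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
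\subjclass[2020]{Primary 11F41; Secondary 11F30, 14P25}

\begin{abstract}
Fix a real quadratic field of narrow class number one. We prove that the real zero locus of almost every Hilbert Hecke cusp form of large weight $k$, counted with harmonic weights, has at least $k(\log\log k)^{1-\eps}$ ovals. The proof combines mollified moments of Hecke eigenvalues with a patchworking argument based on Tutte's non-Hamiltonian graph.
\end{abstract}

\maketitle

\section{Introduction and the main result}

\noindent Hecke cusp forms of large weight are expected to resemble random holomorphic sections. For the distribution of their complex zeroes this is known. Rudnick \cite{Ru} deduced it from the equidistribution of mass, which was later established by Holowinsky and Soundararajan \cite{HS}, and the work of Marshall \cite{Mar} and Nelson \cite{Ne} covers Hilbert modular forms.

Real zeroes are not controlled by these results. For $\mathrm{SL}_2(\mathbb Z)$ they were first studied by Ghosh and Sarnak \cite{GS}, whose random model predicts $\asymp\sqrt k\log k$ of them in weight $k$. Their lower bound was improved by Matom\"aki \cite{Mat}. Lester, Matom\"aki and Radziwi{\l\l} \cite{LMR} obtained $\gg\sqrt{k/\log k}$ real zeroes for most forms.

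In two variables the real zeroes form a curve, and the quantity to count is the number of its ovals. For random curves this is well understood. Gayet and Welschinger \cite{GW1,GW2} showed that on a real projective surface with real points, the real zero locus of a random real section of the $k$th power of a positive line bundle has on average $\asymp k$ components; see also Nazarov and Sodin \cite{NS}. We ask whether Hecke eigenforms have at least as many, and show that almost all of them do.

To state the result, let $F$ be a real quadratic field of narrow class number one. We regard its ring of integers $\OO$ as a lattice in $\R^2$ through the embeddings $\mu\mapsto(\mu_1,\mu_2)$. Let $\OO^+$ be the set of totally positive integers, and let $\delta\in\OO^+$ generate the different. For even $k$, let $H_k$ be the basis of normalised Hecke cusp forms of parallel weight $k$ for $\mathrm{SL}_2(\OO)$. For $f\in H_k$ and $y\in\R_+^2$ we have
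\begin{align}\label{expansion}
f(iy)=\sum_{\mu\in\OO^+}\lambda_f(\mu)N(\mu)^{\frac{k-1}2}\exp\left(-2\pi\left(\frac{\mu_1y_1}{\delta_1}+\frac{\mu_2y_2}{\delta_2}\right)\right).
\end{align}
This function is real-valued and invariant under the totally positive units.

Let $\mathcal N(f)$ be the number of connected components of $\{y\in\R_+^2:f(iy)\neq0\}$ that have compact closure in $\R_+^2$, counted modulo totally positive units. We call these components \emph{ovals}. When the real zero locus is non-singular, their outer boundaries are precisely its closed curves. Finally, let $\omega_f$ be the harmonic weight of $f$, so that $\sum_{f\in H_k}\omega_f=1+o(1)$.

\begin{theorem}\label{main}
Let $0<\eps<1$ be fixed. As $k\longrightarrow\infty$ through even integers, we have
\[
\mathcal N(f)\geq k(\log\log k)^{1-\eps}
\]
for all $f\in H_k$ outside a set of total harmonic weight $o(1)$.
\end{theorem}

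\begin{rem}
(1) We do not know of an earlier lower bound for $\mathcal N(f)$ that tends to infinity with $k$.

(2) All the ovals that we find lie in the cusp, at heights $y_1y_2=k(\log k)^{o(1)}$. It is the cusp that allows the count to exceed the order $k$ of the compact case.

(3) We do not determine the true order of $\mathcal N(f)$. The analogue of the Ghosh--Sarnak model suggests $k\log k$, since the region $1\leq y_1y_2\leq k$ has logarithmic area $\asymp\log k$ modulo units. Theorem \ref{main} misses this by a factor smaller than $\log k$.
\end{rem}

In one variable, each sign change of the Hecke eigenvalues in the relevant range gives a real zero. An oval instead requires a coefficient that is \emph{surrounded} by coefficients of the opposite sign. The moments that we can compute do not show that such a pattern ever occurs. The main new point of the paper is a way of forcing ovals from sign changes alone.

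The sign changes themselves are found by a known method, which goes back to Selberg's work on the zeroes of the zeta function. One multiplies by a positive mollifier, and then compares a short sum with the sum of the absolute values of its terms. This was applied to half-integral weight coefficients by Lester and Radziwi{\l\l} \cite{LR}, and to real zeroes in families of large weight by J\"a\"asaari \cite{Ja}. As in \cite{Ja}, we evaluate the second and fourth moments by passing to Sato--Tate random variables.

\section{The Strategy}

\noindent This section is informal and is not used in the proofs. Near a suitable point attached to $\nu\in\OO^+$, the series (\ref{expansion}) is essentially a positive multiple of
\[
\sum_{h\in\OO}\lambda_f(\nu+h)\exp\left(-\Delta\left|v-\frac h\ell\right|^2\right),
\]
where $v\in\R^2$ is a local coordinate and $\ell^2\asymp\Delta N(\nu)/k$. The numbers $\log|\lambda_f(\nu+h)|$ have variance $\asymp\log\log k$. If $\log\ell$ is of order $\Delta^{-2}\log\log k$, the largest few of them with $|h|\ll\ell$ are spaced about $\Delta$ apart. For large $\Delta$ these few terms dominate the sum. The zero locus is then determined by their positions, sizes and signs, as in Viro's patchworking \cite{Vi}.

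Positions and sizes are governed by small primes, and so any fixed arrangement of them occurs with positive probability. The signs also depend on the large primes, and we cannot prescribe them. We therefore choose an arrangement for which the signs hardly matter. The dual of Tutte's graph has a monochromatic cycle in every two-colouring of its vertices. Placing large coefficients at these vertices gives a closed curve on which $f$ has constant sign, whatever their signs are. To obtain an oval it is now enough that every face contains coefficients of both signs.

This last property has to be proved conditionally on the arrangement, which is a rare event. We do this by majorising its failure by a non-negative polynomial in the remaining Hecke eigenvalues. The polynomial is built from mollified moments, and it is just short enough for the Petersson formula.

\subsection{Organisation of the article}

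In Section 4 we fix the parameters, define the mollifier and state three propositions. Section 5 contains standard tools and Section 6 the random model. The propositions are proved in Sections 7, 8 and 9, and Theorem \ref{main} is deduced in Section 10.

\section{Notations}

\noindent Gothic letters denote non-zero ideals of $\OO$, with $\fp$ always a prime and $\fq$ a prime power. We write $N$ for the norm, $d$ for the divisor function and $\Omega$ for the number of prime factors with multiplicity. The Euclidean length on $\R^2$ is $|\cdot|$, and $\mathbb D$ is the closed unit disc. The Sato--Tate measure on $[-2,2]$ is $\mathrm d\varrho=\frac1{2\pi}\sqrt{4-x^2}\,\mathrm dx$.

We use three constants $0<\gamma\leq10^{-8}$, $M\geq2$ and $U\geq1$, with $M$ an integer. They are chosen in Section 10, and $k$ is always large in terms of them. Implied constants may depend on $F,\eps,\gamma,M$ and $U$. An \emph{absolute} constant depends only on $F$. Every $o(1)$ refers to $k\longrightarrow\infty$ and is uniform in all other variables. Throughout,
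\[
L:=\lfloor\log\log k\rfloor,\qquad P_0:=(\log k)^{10},\qquad P_1:=k^{1/L^{50}},\qquad\mathcal P:=\{\fp:\,P_0<N\fp\leq P_1\}.
\]
By Mertens' theorem for $F$,
\begin{align}\label{mertens}
\Lambda:=\sum_{\fp\in\mathcal P}\frac1{N\fp}=L+O(\log L),\qquad\sum_{\substack{\fp\notin\mathcal P\\ N\fp\leq k}}\frac1{N\fp}=51\log L+O(1).
\end{align}
For $\mu\in\OO^+$ we factor
\[
(\mu)=\fa\fe,\qquad\fe=\fb\fc,
\]
where $\fa$ is composed of the primes in $\mathcal P$, $\fc$ of the primes with norm exceeding $k^\gamma$, and $\fb$ of the remaining primes. We write $\fe(\mu)$ and so on when $\mu$ needs to be displayed.

\section{Choosing the parameters and the mollifier}

\subsection{The size of a coefficient}

Divide $[-2,2]$ into $4L^4$ intervals of length $L^{-4}$, which we call \emph{cells}. Each cell $c$ has $\varrho(c)\gg L^{-6}$. Put $\xi(c):=\log\sup_{x\in c}|x|$. Then
\begin{align}\label{xi}
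|\xi(c)|\ll\log L,\qquad\sum_c\varrho(c)\xi(c)^2\asymp1,\qquad\sum_c\varrho(c)|\xi(c)|^3\ll1.
\end{align}
A \emph{profile} is a vector $\mathbf n=(n_c)_c$ of non-negative integers, and we set $S(\mathbf n):=\sum_cn_c\xi(c)$. It is \emph{tame} if $\sum_cn_c\leq L^2$ and $n_c=0$ for all cells meeting $[-L^{-2},L^{-2}]$. The profile $\mathbf n_f(\mu)$ is given by
\[
n_c=\#\{\fp\in\mathcal P:\,\fp\mid\mu,\ \lambda_f(\fp)\in c\},
\]
and we abbreviate $S_f(\mu):=S(\mathbf n_f(\mu))$. If $\fa(\mu)$ is squarefree, then
\begin{align}\label{size}
|\lambda_f(\fa)|\leq e^{S_f(\mu)},\qquad\text{and}\qquad|\lambda_f(\fa)|\geq e^{S_f(\mu)-1}\quad\text{when }\mathbf n_f(\mu)\text{ is tame}.
\end{align}
The model for $\mathbf n_f(\mu)$ is the random profile $\mathbf N$ whose entries are independent Poisson variables with means $\Lambda\varrho(c)$.

Let $L^{-\eps/4}\leq\beta\leq2L^{-\eps/5}$. With $m(\beta):=\sum_c\varrho(c)e^{\beta\xi(c)}$ and $I(\beta):=\beta m'(\beta)-m(\beta)+1$, define
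\[
\Delta:=\frac1\beta,\qquad t:=\Lambda m'(\beta),\qquad q:=\frac{e^{-\Lambda I(\beta)}}{\beta\sqrt\Lambda},\qquad\ell:=q^{-1/2},\qquad T^2:=\frac{(k-1)\ell^2}{4\Delta}.
\]
By (\ref{xi}) we have $t\ll L$ and
\begin{align}\label{rate}
I(\beta)=\int_0^\beta um''(u)\,\mathrm du=\left(\tfrac12+o(1)\right)m''(0)\beta^2\asymp\beta^2.
\end{align}
It follows that $\ell\longrightarrow\infty$, $\ell=(\log k)^{o(1)}$ and $T^2=k(\log k)^{o(1)}$. We write $\Pn$ for probability when $\nu$ is chosen uniformly from
\[
\mathcal B:=\OO\cap\left[T,\,T+\frac T{\log L}\right]^2.
\]

\subsection{The mollifier}

For $n\geq1$ consider the odd polynomial
\[
R_n(x):=\int_0^x(1-u^2)^n\,\mathrm du\Big/\int_0^1(1-u^2)^n\,\mathrm du.
\]
The denominator is at least $2/(3\sqrt n)$. Hence for $|x|\leq1$,
\begin{align}\label{Rn}
|R_n(x)|\leq1,\qquad0<\frac{R_n(x)}x\leq2\sqrt n,\qquad1-R_n(x)^2\ll e^{-nx^2}.
\end{align}
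For $N\fp\leq k$ put
\[
n_\fp:=\min\left(L,\left\lceil\left(\frac{\log k}{\log N\fp}\right)^{1/2}\right\rceil\right),\qquad\theta(\fp):=L^{-1/2}+\left(\frac{\log N\fp}{\log k}\right)^{1/4}\geq n_\fp^{-1/2},
\]
and let $\Theta(\fb):=\sum_{\fp^a\|\fb}a\theta(\fp)$. The mollifier is
\[
\mathcal M_f(\fb):=\prod_{\fp^a\|\fb}\frac{R_{n_\fp}\big(\lambda_f(\fp^a)/(a+1)\big)}{\lambda_f(\fp^a)}.
\]
It is a polynomial in the Hecke eigenvalues, chosen so that $\lambda_f(\fb)\mathcal M_f(\fb)$ is usually close to the sign of $\lambda_f(\fb)$. By (\ref{Rn}) and the Ramanujan bound,
\begin{align}\label{moll}
0<\mathcal M_f(\fb)\leq L^{\Omega(\fb)/2}.
\end{align}

Let $\mu=\nu+h$ with $\nu\in\mathcal B$ and $|h|\leq\log k$. We call $\mu$ \emph{light} if
\begin{itemize}
\item[(L1)] no $\fp^a$ with $a\geq2$ and $N\fp^a>P_0$ divides $\mu$;
\item[(L2)] $\mu$ has a prime factor with norm in $(k^{2/L},k^\gamma]$;
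\item[(L3)] $\Omega(\fe)\leq(\log L)^2$;
\item[(L4)] $\Theta(\fb)\leq\gamma^{1/8}$.
\end{itemize}

\subsection{The main propositions}

The first proposition is purely geometric.

\begin{prop}\label{geometry}
Let $r:=70M$, and divide $\{1,\dots,r\}$ into $70$ clusters of size $M$. There are points $u_i\in\mathbb D$, numbers $w_i\geq0$ and $0<\tau<1$ such that the following holds for all sufficiently large $\Delta$.

Let $\Phi_0,\dots,\Phi_r$ be continuous real functions on $\mathbb D$ with $|\Phi_0|\leq e^{-\Delta}$. Suppose that each $i\geq1$ is either \emph{dead}, meaning that $|\Phi_i|\leq e^{-\Delta}$, or \emph{alive}, meaning that
\[
\left|\Delta^{-1}\log|\Phi_i(v)|-w_i+|v-u_i|^2\right|\leq\tau\qquad(v\in\mathbb D).
\]
If every cluster has alive members of both signs, then some component of $\{\sum_{i=0}^r\Phi_i\neq0\}$ has its closure in the interior of $\mathbb D$.
\end{prop}

Let $\mathcal H$ be the set of tuples $\mathbf h=(h_1,\dots,h_r)$ of distinct elements of $\OO$ with $|h_i/\ell-u_i|\leq\tau/20$. Given $\nu$ and $\mathbf h$, we write $\fa_i,\fb_i,\fc_i,\fe_i$ for the factors of $\nu+h_i$. Let $\mathcal E$ be the condition on $(f,\nu,\mathbf h)$ that for every $i$,
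\[
\mathbf n_f(\nu+h_i)\text{ is tame}\qquad\text{and}\qquad\left|\beta\big(S_f(\nu+h_i)-t\big)-U-w_i\right|\leq\frac\tau2.
\]
Let $\Pi$ be the probability that $r$ independent copies of $\mathbf N$ satisfy the same conditions. Lemma \ref{deviation} below gives $\Pi\asymp q^r$. Since $\#\mathcal H\asymp\ell^{2r}$, we have
\begin{align}\label{Pi}
\Pi\cdot\#\mathcal H\asymp1,\qquad\Pi=(\log k)^{-o(1)}.
\end{align}
The remaining terms of the series are measured by
\[
G:=\sum_{\substack{|h|\leq\log k\\ h\neq h_1,\dots,h_r}}d(\fe(\nu+h))\exp\big(S_f(\nu+h)-t-\Delta x_h\big),\qquad x_h:=U-3+\frac{|h|^2}{3\ell^2}.
\]
We need four further conditions.
\begin{itemize}
\item[(A1)] Every $\nu+h$ with $|h|\leq\log k$ satisfies (L1), and $G\leq1$.
\item[(A2)] For every $i$, either $\big|\log|\lambda_f(\fe_i)|\big|\leq2\Delta/\log L$ or $|\lambda_f(\fe_i)|\leq\exp(-\frac12\Delta\log L)$.
\item[(A3)] In every cluster at least half of the elements $\nu+h_i$ are light.
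\item[(A4)] Every cluster contains $i,j$ with $\lambda_f(\nu+h_i)>0>\lambda_f(\nu+h_j)$ and $|\lambda_f(\fe_i)|,|\lambda_f(\fe_j)|\geq e^{-(\log L)^3}$.
\end{itemize}

\begin{prop}\label{sizes}
There are $\Delta_0\in[L^{\eps/5},L^{\eps/4}]$ and a set $H_k'\subset H_k$ of harmonic weight $1-o(1)$ with the following property. For $f\in H_k'$, $1/\Delta_0\leq\beta\leq2/\Delta_0$ and $\mathbf h\in\mathcal H$,
\[
\Pn\big(\mathcal E,\ \textup{(A1)},\ \textup{(A2)}\text{ and }\textup{(A3)}\text{ hold}\big)\geq\left(1-C_1\gamma^{1/8}-C_1e^{-U}-o(1)\right)\Pi,
\]
where $C_1$ is absolute.
\end{prop}

\begin{prop}\label{signs}
For $\mathbf h\in\mathcal H$ we have, with $C_2$ absolute,
\[
\sum_{f\in H_k}\omega_f\,\Pn\big(\mathcal E\text{ and }\textup{(A3)}\text{ hold and }\textup{(A4)}\text{ fails}\big)\leq\left(C_2\gamma^{1/8}+C_2\frac{4^{1/\gamma}}M+o(1)\right)\Pi.
\]
\end{prop}

\section{Preliminaries}

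\subsection{Hilbert modular forms}

The eigenvalues $\lambda_f(\fm)$ are real and multiplicative, and $\lambda_f(\mu)$ depends only on the ideal $(\mu)$. The Ramanujan conjecture holds by Blasius \cite{Bl}. Thus $\lambda_f(\fp^a)=\sin((a+1)\vartheta)/\sin\vartheta$ for some $\vartheta=\vartheta_f(\fp)\in[0,\pi]$, and $|\lambda_f(\fm)|\leq d(\fm)$.

We use the Petersson formula over $F$; see Luo \cite{Lu} or Trotabas \cite{Tr}. The weight $\omega_f$ is the positive multiple of $\langle f,f\rangle^{-1}$ that appears in it when the diagonal term is normalised to be one. With the Kloosterman sums estimated trivially, the formula states that for $\mu\in\OO^+$,
\[
\sum_{f\in H_k}\omega_f\lambda_f(\mu)=1_{(\mu)=\OO}+O\Bigg(\sum_{0\neq\alpha\in\OO}\ \prod_{j=1}^2\left|J_{k-1}\left(\frac{4\pi\sqrt{\mu_j}}{\delta_j|\alpha_j|}\right)\right|\Bigg).
\]

\begin{lemma}\label{petersson}
There is an absolute $c_0>0$ such that for $N\fm\leq c_0k^4$,
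\[
\sum_{f\in H_k}\omega_f\lambda_f(\fm)=1_{\fm=\OO}+O(2^{-k}).
\]
\end{lemma}

\begin{proof}
Choose a generator $\mu\in\OO^+$ of $\fm$ with $\mu_1\asymp\mu_2$. We have $\|\alpha\|:=\max_j|\alpha_j|\geq1$ and $|J_n(x)|\leq\min(1,(ex/2n)^n)$. For small $c_0$ the product of Bessel functions is therefore at most $(2\|\alpha\|)^{1-k}$, and we sum this over $\alpha$.
\end{proof}

\subsection{Basic tools}

Every ideal $\fd$ has a generator whose embeddings are both $\asymp\sqrt{N\fd}$. It therefore has a fundamental parallelogram of diameter $\ll\sqrt{N\fd}$. Counting lattice points gives
\begin{align}\label{lattice}
\Pn(\nu\equiv\alpha\bmod\fd)=\frac{1+O(k^{-1/(5L)})}{N\fd}\qquad\text{for }N\fd\leq k^{1-1/(2L)}.
\end{align}
For any $\fd$ there are $O(T^2/N\fd)$ non-zero elements of $\fd$ of length $O(T)$. Hence
\begin{align}\label{powerful}
\Pn\big(\text{some }\nu+h\text{ with }|h|\leq\log k\text{ fails (L1)}\big)\ll(\log k)^2(\log L)^2P_0^{-1/2}\ll(\log k)^{-2}.
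\end{align}

Each cell $c$ has a polynomial majorant $Q_c$ with
\begin{align}\label{majorant}
\deg Q_c\leq L^{40},\qquad1_c\leq Q_c\leq2\ \text{ on }[-2,2],\qquad\int Q_c\,\mathrm d\varrho=\varrho(c)+O(L^{-20}).
\end{align}
Indeed, take a trapezoidal majorant of $1_c$ with slopes $\pm L^{20}$. By Jackson's theorem it can be approximated within $O(L^{-20})$ in degree $L^{40}$, and we add a constant of that size.

\subsection{The local expansion}

For $\nu\in\mathcal B$ and $v\in\mathbb D$ define $y=y_\nu(v)$ by
\begin{align}\label{chart}
\frac{2\pi y_j}{\delta_j}=\frac{k-1}{2\nu_j}-\frac{2\Delta v_j}\ell\qquad(j=1,2).
\end{align}
The right-hand side is $(1+o(1))k/(2T)$, so that $y\in\R_+^2$.

\begin{lemma}\label{local}
The function $f(iy_\nu(v))$ is a positive function of $v$ times $\sum_h\lambda_f(\nu+h)W_h(v)$. Here $h$ runs over $\OO^+-\nu$ and the $W_h$ are positive and continuous. The terms with $|h|>\log k$ contribute $O(1/k)$. For $|h|\leq\log k$,
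\[
\Delta^{-1}\log W_h(v)=-\left|v-\frac h\ell\right|^2+o\left(\frac{|h|^2}{\ell^2}\right)\leq1-\frac{|h|^2}{3\ell^2}.
\]
\end{lemma}

\begin{proof}
In this proof $h_1,h_2$ are the embeddings of $h$. Let $\psi(u):=u-\log(1+u)$. Inserting (\ref{chart}) into (\ref{expansion}) gives the representation with
\[
\log W_h(v)=-\frac{k-1}2\sum_{j=1}^2\psi\left(\frac{h_j}{\nu_j}\right)+\Delta\left(\frac{2v\cdot h}\ell-|v|^2\right).
\]
For $|h|\leq\log k$ the first term is $-(1+o(1))\Delta|h|^2/\ell^2$ by the choice of $T$. The stated inequality follows from $|v-u|^2\geq|u|^2/2-1$.

For $|h|>\log k$ we use $\psi(u)\gg\min(u^2,|u|)$. The first term then has absolute value $\gg\Delta\ell^{-2}|h|\log k$. Since $\ell=(\log k)^{o(1)}$, this gives $W_h(v)\leq\exp(-|h|\sqrt{\log k})$. The Ramanujan bound finishes the proof.
\end{proof}

\section{Random model}

\subsection{Hecke eigenvalues}

Let $X(\fp)$ be independent random variables with law $\varrho$, and define $X(\fm)$ by the Hecke relations. The $X(\fm)$ are orthonormal. The \emph{length} of a polynomial $Q$ in the $X(\fp)$ is the largest value of $\prod_\fp N\fp^{a_\fp}$ over its monomials $\prod_\fp X(\fp)^{a_\fp}$. We write $Q(f)$ for its value at $X(\fp)=\lambda_f(\fp)$.

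\begin{lemma}\label{transfer}
If $Q$ has length at most $c_0k^4$, then
\[
\sum_{f\in H_k}\omega_fQ(f)=\E Q+O\left(k^22^{-k}\|Q\|_\infty\right).
\]
\end{lemma}

\begin{proof}
Write $Q=\sum_\fm b(\fm)X(\fm)$ with $N\fm\leq c_0k^4$. By Cauchy--Schwarz and orthonormality, $\sum_\fm|b(\fm)|\ll k^2\|Q\|_\infty$. Now apply Lemma \ref{petersson}.
\end{proof}

For $\fq=\fp^a$ with $N\fp\leq k$ put $R_\fq:=R_{n_\fp}(X(\fq)/(a+1))$. Its length satisfies
\begin{align}\label{length}
N\fq^{2n_\fp+1}\leq\min\left(N\fq^{2L+1},k^{5a\theta(\fp)}\right).
\end{align}
If $X(\fp)=2\cos\vartheta$, then $|X(\fq)|\geq|\sin((a+1)\vartheta)|$, and so $\PP(|X(\fq)|\leq x)\ll x$. With (\ref{Rn}) this gives
\begin{align}\label{defect}
\E(1-R_\fq^2)\ll a\theta(\fp),
\end{align}
where the implied constant is absolute.

\subsection{Large values}

\begin{lemma}\label{deviation}
For all real $x$ we have $\PP(\beta(S(\mathbf N)-t)>x)\ll qe^{-x}$, with an absolute implied constant. For each fixed bounded interval $J$ of positive length,
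\[
\PP\big(\mathbf N\text{ is tame and }\beta(S(\mathbf N)-t)\in J\big)\asymp_Jq.
\]
\end{lemma}

\begin{proof}
We use Cram\'er's change of measure. Under $\PP_\beta$ let the entries of $\mathbf N$ be independent Poisson variables with means $\Lambda\varrho(c)e^{\beta\xi(c)}=(1+o(1))\Lambda\varrho(c)$. Writing $S=S(\mathbf N)$, we have
\[
\mathrm d\PP=e^{\Lambda(m(\beta)-1)-\beta S}\,\mathrm d\PP_\beta=q\beta\sqrt\Lambda\,e^{-\beta(S-t)}\,\mathrm d\PP_\beta.
\]
Under $\PP_\beta$ the variable $S$ has mean $t$. By (\ref{xi}) it is a sum of $L$ independent identically distributed compound Poisson variables, each with variance $\asymp1$ and bounded third absolute moment. The Berry--Esseen theorem shows that its distribution function is within $O(L^{-1/2})$ of a Gaussian one with mean $t$ and variance $\asymp L$.

Recall that $\beta\longrightarrow0$ and $\beta\sqrt L\longrightarrow\infty$. It follows that $\beta(S-t)$ lies in any given unit interval with $\PP_\beta$-probability $\ll1/(\beta\sqrt\Lambda)$. Summing over the unit intervals to the right of $x$ proves the first claim. Likewise $\beta(S-t)\in J$ with $\PP_\beta$-probability $\asymp_J1/(\beta\sqrt\Lambda)$. Since $\mathbf N$ fails to be tame with $\PP_\beta$-probability $O(1/L)$, the second claim follows.
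\end{proof}

\subsection{Prime factors of shifted integers}

We need a version of the fundamental lemma of Kubilius \cite{Ku}. In this subsection $s$ is fixed and $h_1,\dots,h_s\in\OO$ are distinct with $|h_i|\leq\log k$. The ideal $\fd$ has no prime factor in $\mathcal P$ and satisfies $N\fd\leq k^{1-1/L}$.

\begin{lemma}\label{kubilius}
Condition $\nu$ to lie in a given class modulo $\fd$. Then the array $(1_{\fp\mid\nu+h_i})_{\fp\in\mathcal P,\,i\leq s}$ is within $O((\log k)^{-4})$ in total variation of an array of independent Poisson variables with means $1/N\fp$.
\end{lemma}

\begin{proof}
No $\fp\in\mathcal P$ divides a difference $h_i-h_j$. For a set $A$ of pairs $(\fp,i)$, let $p(A)$ be the conditional probability that $\fp\mid\nu+h_i$ for all pairs in $A$. Let $p_0(A)$ be the same probability when the classes $\nu\bmod\fp$ are independent and uniform. Put $J:=L^2$. By (\ref{lattice}),
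\[
p(A)=\left(1+O(k^{-1/(5L)})\right)p_0(A)\qquad\text{for }\#A\leq2J.
\]
By the Bonferroni inequalities, the probability that exactly the divisibilities in $A$ hold is
\[
\sum_{\#A'<J}(-1)^{\#A'}p(A\cup A')+O\Big(\sum_{\#A'=J}p(A\cup A')\Big),
\]
where $A'$ runs over sets disjoint from $A$. The same formula holds with $p_0$. In both models, more than $J$ divisibilities hold with probability $\ll(s\Lambda)^J/J!$. The distance between the two models is thus
\[
\ll k^{-1/(5L)}e^{2s\Lambda}+e^{s\Lambda}\frac{(s\Lambda)^J}{J!}\ll(\log k)^{-4}.
\]
Passing from the second model to Poisson variables, one prime at a time, costs $O(\sum_{\fp\in\mathcal P}N\fp^{-2})=O(1/P_0)$.
\end{proof}

Put $\Lambda_c(f):=\sum_{\fp\in\mathcal P,\,\lambda_f(\fp)\in c}1/N\fp$. We call $f$ \emph{regular} if $|\Lambda_c(f)/(\Lambda\varrho(c))-1|\leq L^{-9}$ for every cell $c$.

\begin{corollary}\label{model}
The regular forms have harmonic weight $1-o(1)$. Let $f$ be regular, let $\phi$ be a function of $s$ profiles with values in $[0,1]$, and let $\mathbf N_1,\dots,\mathbf N_s$ be independent copies of $\mathbf N$. Then the average of $\phi(\mathbf n_f(\nu+h_1),\dots,\mathbf n_f(\nu+h_s))$ over the $\nu\in\mathcal B$ in any class modulo $\fd$ is
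\begin{align}\label{model-eq}
(1+o(1))\,\E\phi(\mathbf N_1,\dots,\mathbf N_s)+O\left((\log k)^{-4}\right).
\end{align}
The same holds if the $\lambda_f(\fp)$ are replaced by the $X(\fp)$ and we also take the expectation over these.
\end{corollary}

\begin{proof}
We have $\Lambda_c(f)\leq\sum_{\fp\in\mathcal P}Q_c(\lambda_f(\fp))/N\fp$. By Lemma \ref{transfer} and (\ref{majorant}), the right-hand side has harmonic mean $\Lambda\varrho(c)+O(L^{-19})$ and variance $O(1/P_0)$. So outside a set of weight $o(1)$ we have $\Lambda_c(f)\leq\Lambda\varrho(c)+O(L^{-19})$ for all $c$. As $\sum_c\Lambda_c(f)=\Lambda$, this forces $\Lambda_c(f)=\Lambda\varrho(c)+O(L^{-15})$, and $f$ is regular.

By Lemma \ref{kubilius} we may replace the entries of the profiles by independent Poisson variables with means $\Lambda_c(f)$. For regular $f$ their joint law has density $1+o(1)$ with respect to that of the $\mathbf N_i$ on the set where each profile has $\sum_cn_c\leq L^2$. The complement of this set has probability $O((\log k)^{-4})$ under both laws. This proves (\ref{model-eq}).

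For the last claim, note that the sets of primes of $\mathcal P$ dividing the various $\nu+h_i$ are disjoint. By Lemma \ref{kubilius} their cardinalities may be replaced by independent Poisson variables with mean $\Lambda$. The $X(\fp)$ then distribute these primes among the cells independently according to $\varrho$, which produces the law of the $\mathbf N_i$.
\end{proof}

\section{Proof of Proposition \ref{geometry}}

\noindent Tutte \cite{Tu} constructed a $3$-connected cubic planar graph on $46$ vertices with no Hamiltonian cycle. Its dual $\mathcal T$ is a simple plane triangulation with $25$ vertices, $69$ edges and $46$ faces. The following consequence is known \cite{CK}, and we include the short argument.

\begin{lemma}\label{tutte}
Every colouring of the vertices of $\mathcal T$ with two colours has a monochromatic cycle.
\end{lemma}

\begin{proof}
Suppose not. Then each face has exactly two bichromatic edges, so there are $46$ bichromatic edges. The other $23$ edges form a forest on $25$ vertices, which must consist of two trees. The bichromatic edges are therefore a minimal cut. Their duals form a cycle of length $46$ in Tutte's graph, which is impossible.
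\end{proof}

Koebe's theorem \cite{Ko} states that every finite simple planar graph is the contact graph of a family of closed discs with disjoint interiors. Take such a family for $\mathcal T$ in the interior of $\mathbb D$, with centres $z_a$ and radii $\rho_a$. Joining the centres of tangent discs draws $\mathcal T$ in the plane. The edge from $z_a$ to $z_b$ is covered by the discs $a$ and $b$, and it meets no other disc.

Each of the $45$ bounded faces is a triangle whose interior is not covered by the discs. Choose $M$ distinct uncovered points inside each of them, and call these the face points. Consider the functions $\rho_a^2-|v-z_a|^2$ attached to the vertices and the functions $-|v-u|^2$ attached to the face points $u$. By compactness there is $0<\kappa<1$ with two properties.
\begin{itemize}
\item[(i)] At each point of an edge, one of the functions attached to its endpoints is non-negative, and all functions not attached to its endpoints are at most $-\kappa$.
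\item[(ii)] At each face point, all functions but its own are at most $-\kappa$.
\end{itemize}

Set $\tau:=\kappa/(6M)$. To each vertex $a$ we assign a cluster with all $u_i=z_a$ and with $w_i=\rho_a^2+3j\tau$ for $j=1,\dots,M$. To each bounded face we assign a cluster whose $u_i$ are its face points and whose $w_i$ are zero. This gives $25+45=70$ clusters.

Let $\Phi:=\sum_{i=0}^r\Phi_i$. In each vertex cluster, call the alive member with the largest $w_i$ the leader, and colour the vertex with its sign. Consider an edge whose endpoints have the same colour. By (i), at each of its points one of the two leaders has absolute value at least $1$. Every other alive member of these two clusters is at most $e^{-\tau\Delta}$ times its leader in absolute value. All remaining $\Phi_i$, including $\Phi_0$, are at most $e^{-\kappa\Delta/3}$ in absolute value. So for large $\Delta$ the sign of $\Phi$ along the edge is the common colour.

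By Lemma \ref{tutte}, $\Phi$ has constant sign on some simple closed polygon. This polygon encloses a bounded face, whose cluster has an alive member $i$ of the opposite sign. We have $|\Phi_i(u_i)|\geq e^{-\tau\Delta}\geq e^{-\kappa\Delta/6}$. By (ii), all other terms at $u_i$ are at most $e^{-\kappa\Delta/3}$ in absolute value. Thus $\Phi(u_i)$ has the sign opposite to that on the polygon, and the component of $\{\Phi\neq0\}$ containing $u_i$ lies inside the polygon. \qed

\section{Proof of Proposition \ref{sizes}}

\subsection{Choosing $\Delta_0$}

The Petersson formula does not show that $\lambda_f(\fp)$ is rarely small when $N\fp$ is a power of $k$. We only need to avoid one particular degree of smallness, and for this the pigeonhole principle suffices.

Let $\mathcal R$ be the set of prime powers $\fp^a$ with $\fp\notin\mathcal P$ such that either $a=1$ and $N\fp\leq k^{1-1/L}$, or $N\fp^a\leq P_0$. By (\ref{mertens}) and partial summation we have, for $1/\log L\leq x\leq1$ and with absolute implied constants,
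\begin{align}\label{Rsum}
\sum_{\fq\in\mathcal R}\frac1{N\fq}\ll\log L,\qquad\sum_{\substack{\fp^a\in\mathcal R\\ N\fp\leq k^x}}\frac{a\theta(\fp)}{N\fp^a}\ll x^{1/4}.
\end{align}
For $D\in[L^{\eps/5},L^{\eps/4}]$ let
\[
\mathcal Q_f(D):=\left\{\fq\in\mathcal R:\ \frac D{(\log L)^3}<\log\frac1{|\lambda_f(\fq)|}\leq D\log L\right\}.
\]
We claim that for some $\Delta_0$ in this range,
\begin{align}\label{gap}
\sum_{f\in H_k}\omega_f\sum_{\fq\in\mathcal Q_f(\Delta_0)}\frac1{N\fq}\ll(\log L)^{-1/4}.
\end{align}

Suppose first that $N\fq\leq k^{1/\log L}$. Then $R_\fq$ has length $k^{o(1)}$ by (\ref{length}). If $\fq\in\mathcal Q_f(D)$, then $|\lambda_f(\fq)|\leq1/L$, and so $1-R_\fq(f)^2\geq1/2$. By Lemma \ref{transfer}, (\ref{defect}) and (\ref{Rsum}), these $\fq$ contribute $O((\log L)^{-1/4})$ for every $D$.

The other $\fq\in\mathcal R$ satisfy $\sum1/N\fq\ll\log\log L$. The sets $\mathcal Q_f(D)$ with $D=L^{\eps/5}(\log L)^{4j}$ are pairwise disjoint, and there are $\gg\log L/\log\log L$ admissible integers $j\geq0$. One of them therefore gives (\ref{gap}).

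Let $H_k'$ be the set of regular $f$ with $\sum_{\fq\in\mathcal Q_f(\Delta_0)}1/N\fq\leq(\log L)^{-1/8}$. It has harmonic weight $1-o(1)$. From now on $f\in H_k'$, $\Delta_0/2\leq\Delta\leq\Delta_0$ and $\mathbf h\in\mathcal H$.

\subsection{Conditions (A2) and (A3)}

Corollary \ref{model}, together with (\ref{Pi}) and (\ref{lattice}), gives
\begin{align}\label{conditional}
\Pn(\mathcal E)=(1+o(1))\Pi,\qquad\Pn\big(\fd\text{ divides }\nu+h_i\,\big|\,\mathcal E\big)=\frac{1+o(1)}{N\fd},
\end{align}
uniformly for $\fd$ with no prime factor in $\mathcal P$ and $N\fd\leq k^{1-1/L}$. In the rest of this subsection probabilities are conditional on $\mathcal E$, and $\mu=\nu+h_i$.

By (\ref{powerful}) and (\ref{Pi}), condition (L1) fails with probability $o(1)$. Let $\Sigma$ be the sum of $1/N\fp$ over $k^{2/L}<N\fp\leq k^\gamma$, so that $\Sigma\longrightarrow\infty$. By (\ref{conditional}), the number of such primes dividing $\mu$ has mean $(1+o(1))\Sigma$ and second moment $(1+o(1))\Sigma^2$. Hence (L2) also fails with probability $o(1)$.

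When (L1) and (L2) hold, every prime power dividing $\fe_i$ lies in $\mathcal R$, because $N\mu=k(\log k)^{o(1)}$. We may therefore apply Markov's inequality with (\ref{conditional}) and (\ref{Rsum}). It shows that
\begin{itemize}
\item (L3) fails with probability $o(1)$;
\item some $\fq\in\mathcal Q_f(\Delta_0)$ divides $\mu$ with probability $o(1)$;
\item (L4) fails with probability at most an absolute constant times $\gamma^{1/8}$.
\end{itemize}

Suppose that (L1)--(L3) hold and that no element of $\mathcal Q_f(\Delta_0)$ divides $\mu$. If some $\fq\|\fe_i$ has $|\lambda_f(\fq)|<e^{-\Delta_0\log L}$, then
\[
|\lambda_f(\fe_i)|\leq2^{(\log L)^2}e^{-\Delta_0\log L}\leq e^{-\frac12\Delta\log L}.
\]
Otherwise every $\fq\|\fe_i$ has $|\lambda_f(\fq)|\geq\exp(-\Delta_0/(\log L)^3)$, and then
\[
-\frac{\Delta_0}{\log L}\leq\log|\lambda_f(\fe_i)|\leq(\log L)^2.
\]
As $r$ is fixed, (A2) fails with probability $o(1)$.

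Finally, apply Markov's inequality to the number of members of a cluster that are not light. There are $70$ clusters, so (A3) fails with probability at most an absolute constant times $\gamma^{1/8}$.

\subsection{Condition (A1)}

In view of (\ref{powerful}) it remains to treat $G$. Put
\[
\phi_h:=\min\big(1,\exp(S_f(\nu+h)-t-\Delta(x_h-1))\big).
\]
Since $\min(1,ab)\leq\min(1,a)(1+b)$ for $a,b\geq0$, we have
\[
1_{G>1}\leq\sum_{\substack{|h|\leq\log k\\ h\neq h_1,\dots,h_r}}\phi_h\left(1+e^{-\Delta}d(\fe(\nu+h))\right).
\]
By Lemma \ref{deviation}, the expectation of $\phi_h$ in the model is
\[
\int_0^\infty e^{-u}\,\PP\big(\beta(S(\mathbf N)-t)>x_h-1-\beta u\big)\,\mathrm du\ll qe^{-x_h}.
\]

The number $d(\fe(\nu+h))$ is at most twice the number of divisors $\fd$ of $\fe(\nu+h)$ with $N\fd\leq k^{2/3}$. By (\ref{mertens}), the sum of $1/N\fd$ over all possible such $\fd$ is $O(L^{51})=o(e^\Delta)$. We apply (\ref{lattice}) and Corollary \ref{model} with the $r+1$ shifts $h_1,\dots,h_r,h$, and obtain
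\[
\Pn(\mathcal E\text{ holds and }G>1)\leq C\Pi q\sum_{h\in\OO}e^{-x_h}+O\left((\log k)^{-2}\right)\leq\left(C'e^{-U}+o(1)\right)\Pi.
\]
Here $C$ and $C'$ are absolute, and the last step uses $q\ell^2=1$. This proves Proposition \ref{sizes}. \qed

\section{Proof of Proposition \ref{signs}}

\subsection{The mollified moments}

We collect three moments into a single non-negative polynomial.

\begin{lemma}\label{detector}
Suppose that $\nu+h_i$ is light for all $i$ in a set $\mathcal I$ of size $n\geq1$, and let $s_i\in\{\pm1\}$. There is a polynomial $B$ in the $X(\fp)$ with $\fp\notin\mathcal P$, of length at most $k^{4-4/L}$, such that
\[
0\leq B\leq k,\qquad\E B\ll\gamma^{1/8}+\frac{4^{1/\gamma}}n,
\]
with an absolute implied constant. If $B(f)<1$, then there are $i,j\in\mathcal I$ with
\[
s_i\lambda_f(\fe_i)\geq e^{-(\log L)^3},\qquad s_j\lambda_f(\fe_j)\leq-e^{-(\log L)^3}.
\]
\end{lemma}

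\begin{proof}
The $\fc_i$ are pairwise coprime, since $|h_i-h_j|\leq2\log k$. They are squarefree by (L1), and $N\fc_i\leq k^{1-1/L}$ by (L2). By (L4) we have $N\fb_i\leq k^{\Theta(\fb_i)}\leq k^{1/10}$, so $\fc_i\neq\OO$. Consequently the $X(\fc_i)$ have mean $0$ and variance $1$, and they are bounded by $A:=2^{1/\gamma}$. They are independent of each other and of all $X(\fp)$ with $N\fp\leq k^\gamma$.

Put
\[
Y_i:=X(\fc_i)\prod_{\fq\|\fb_i}R_\fq,\qquad V_i:=\sum_{\fq\|\fb_i}(1-R_\fq^2).
\]
Then $Y_i(f)=\lambda_f(\fe_i)\mathcal M_f(\fb_i)$ is the mollified coefficient. We have $|Y_i|\leq|X(\fc_i)|\leq A$ and $Y_i^2\geq X(\fc_i)^2(1-V_i)$. Define
\[
B:=\Big(\frac{4A}n\sum_{i\in\mathcal I}s_iY_i\Big)^2+\Big(\frac4n\sum_{i\in\mathcal I}\big(X(\fc_i)^2-1\big)\Big)^2+\frac4n\sum_{i\in\mathcal I}X(\fc_i)^2V_i.
\]
By (\ref{length}) and (L4), the first and third terms have length at most $k^3$. The second has length at most $k^{4-4/L}$. The bound $B\leq k$ follows from (L3).

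For $i\neq j$ we have $\E Y_iY_j=0$. Moreover $\E Y_i^2\leq1$ and $\E X(\fc_i)^4\leq A^2$. Hence each of the first two terms has expectation at most $16A^2/n$. The third has expectation $\ll\gamma^{1/8}$ by independence, (\ref{defect}) and (L4).

Now suppose that $B(f)<1$. The second and third terms give
\[
\sum_iY_i(f)^2>\frac{3n}4-\frac n4,\qquad\text{and hence}\qquad\sum_i|Y_i(f)|>\frac n{2A}.
\]
The first term gives $|\sum_is_iY_i(f)|<n/(4A)$. So the positive parts of the numbers $s_iY_i(f)$ sum to more than $n/(8A)$, and so do their negative parts. Thus some $s_iY_i(f)$ exceeds $1/(8A)$ and some $s_jY_j(f)$ is below $-1/(8A)$. We conclude by (\ref{moll}) and (L3).
\end{proof}

\subsection{Inserting the condition $\mathcal E$}

Fix $\nu$ satisfying (A3), which is a condition that does not involve $f$. Fix also a cluster, and let $\mathcal I$ be the set of its light members. We may assume that each $\fa_i$ has at most $L^2$ distinct prime factors, since otherwise $\mathcal E$ cannot hold.

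The condition $\mathcal E$ is a disjoint union of conditions of the form
\begin{align}\label{assignment}
\lambda_f(\fp)\in c(\fp)\qquad\text{for all }\fp\mid\fa_1\cdots\fa_r,
\end{align}
where the $c(\fp)$ are cells. There are at most $(4L^4)^{rL^2}\leq k$ of these. By tameness, each of them determines the sign $s_i$ of $\lambda_f(\fa_i)$ for $i\in\mathcal I$. Let $B$ be the polynomial of Lemma \ref{detector} for these signs, and consider
\[
B\prod_{\fp\mid\fa_1\cdots\fa_r}Q_{c(\fp)}(X(\fp)).
\]
This polynomial is non-negative. It is at least $1$ at every $f$ that satisfies (\ref{assignment}) and fails (A4) in our cluster. It is bounded by $k^2$, and its length is at most
\[
k^{4-4/L}P_1^{rL^{42}}\leq c_0k^4.
\]

The polynomial $B$ involves no prime of $\mathcal P$. By Lemma \ref{transfer} and (\ref{majorant}), the harmonic average of the product is therefore
\[
\E B\prod_\fp\left(\varrho(c(\fp))+O(L^{-20})\right)+O(k^42^{-k})=(1+o(1))\,\E B\prod_\fp\varrho(c(\fp))+O(k^42^{-k}).
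\]
We insert the bound for $\E B$, with $n\geq M/2$, and sum over the conditions (\ref{assignment}). The sum of $\prod_\fp\varrho(c(\fp))$ is the probability that $\mathcal E$ holds at $\nu$ with $X$ in place of $\lambda_f$. By the last part of Corollary \ref{model} and (\ref{Pi}), the average of this probability over all $\nu\in\mathcal B$ is $(1+o(1))\Pi$. Summing over the $70$ clusters proves Proposition \ref{signs}. \qed

\section{Proof of Theorem \ref{main}}

\noindent Let $\eta>0$. We fix the constants in the order $\gamma$, $M$, $U$, so that
\[
C_1\gamma^{1/8}+C_1e^{-U}<\frac1{10},\qquad C_2\gamma^{1/8}+C_2\frac{4^{1/\gamma}}M<\frac\eta{10}.
\]
Let $\Delta_0$ and $H_k'$ be as in Proposition \ref{sizes}, and let $1/\Delta_0\leq\beta\leq2/\Delta_0$. Call $(\nu,\mathbf h)$ \emph{successful} for $f$ if $\mathcal E$ and (A1)--(A4) all hold.

We first show that a successful pair gives an oval. In the notation of Lemma \ref{local}, put
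\[
\Phi_i:=e^{-t-U\Delta}\lambda_f(\nu+h_i)W_{h_i}\quad(1\leq i\leq r),\qquad\Phi_0:=e^{-t-U\Delta}\sum_{h\neq h_1,\dots,h_r}\lambda_f(\nu+h)W_h.
\]
By (A1), (\ref{size}) and the Ramanujan bound,
\[
|\Phi_0|\leq e^{-2\Delta}G+O(e^{-t}/k)\leq e^{-\Delta}.
\]
For $i\geq1$, the condition $\mathcal E$, (\ref{size}) and the definition of $\mathcal H$ give
\[
|\Phi_i(v)|=|\lambda_f(\fe_i)|\exp\left(\Delta\big(w_i-|v-u_i|^2+E_i(v)\big)\right),\qquad|E_i(v)|\leq\frac\tau2+\frac\tau4+o(1).
\]
So $i$ is alive in the first case of (A2) and dead in the second. The members supplied by (A4) are not in the second case, because $(\log L)^3=o(\Delta)$. Every cluster thus has alive members of both signs. By Proposition \ref{geometry}, $f$ has an oval contained in $y_\nu(\mathbb D)$.

Next we bound how often an oval can be obtained. Suppose that $(\nu,\mathbf h)$ and $(\nu,\mathbf h')$ are both successful. An entry $h$ of $\mathbf h'$ that is missing from $\mathbf h$ would satisfy $\beta(S_f(\nu+h)-t)\geq U-1$ and $x_h\leq U-2$. This would make $G>1$ for $\mathbf h$. Hence each $\nu$ occurs in at most $r!$ successful pairs. By (\ref{chart}), the sets $y_\nu(\mathbb D)$ and $y_{\nu'}(\mathbb D)$ are disjoint unless $|\nu-\nu'|\ll\ell$. Each oval therefore arises from $O(\ell^2)$ successful pairs.

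Now set
\[
b_f(\beta):=\frac1{\Pi\cdot\#\mathcal H}\sum_{\mathbf h\in\mathcal H}\Pn\big(\mathcal E\text{ and (A3) hold and (A4) fails}\big).
\]
Let $f\in H_k'$ and suppose that $b_f(\beta)\leq1/5$. By Proposition \ref{sizes} and (\ref{Pi}) there are $\gg\#\mathcal B$ successful pairs. They give
\begin{align}\label{one-scale}
\gg\frac{\#\mathcal B}{\ell^2}\asymp\frac{T^2}{\ell^2(\log L)^2}\asymp\frac k{\Delta_0(\log L)^2}
\end{align}
distinct ovals. All of them lie where $y_j=(1+o(1))\delta_jk/(4\pi T)$ for $j=1,2$.

It remains to vary $\beta$. The number $T=T(\beta)$ is continuous in $\beta$, and by (\ref{rate}),
\[
\log T(2/\Delta_0)-\log T(1/\Delta_0)\asymp\frac L{\Delta_0^2}.
\]
So there is a set $\mathcal S\subset[1/\Delta_0,2/\Delta_0]$ with $\#\mathcal S\gg L/\Delta_0^2$ on which the values $T(\beta)$ are distinct powers of two. Ovals coming from different $\beta\in\mathcal S$ are distinct. On all of our ovals $y_1/y_2=(1+o(1))\delta_1/\delta_2$, so no two of them are equivalent under a totally positive unit.

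By Proposition \ref{signs} we have $\sum_f\omega_fb_f(\beta)\leq\eta/10$ for each $\beta\in\mathcal S$. Outside a set of forms of harmonic weight at most $\eta$, the average of $b_f(\beta)$ over $\mathcal S$ is therefore at most $1/10$. For such $f$ we have $b_f(\beta)\leq1/5$ for at least half of the $\beta\in\mathcal S$. If also $f\in H_k'$, then (\ref{one-scale}) and $\Delta_0\leq L^{\eps/4}$ give
\[
\mathcal N(f)\gg_\eta\frac{kL}{\Delta_0^3(\log L)^2}\geq\frac{kL^{1-3\eps/4}}{(\log L)^2}.
\]
For large $k$ this implies $\mathcal N(f)\geq k(\log\log k)^{1-\eps}$. The forms violating this inequality thus have harmonic weight at most $\eta+o(1)$. Since $\eta$ was arbitrary, the theorem follows. \qed

\end{document}
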